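\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\N}{\mathbb{N}}

\title{\bf A short proof of integrability and duality\\ for the non-compact spin chain with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Frassek, Giardin\`a and Kurchan coupled the non-compact $\mathfrak{sl}(2)$ Heisenberg chain to two particle reservoirs. They found that the resulting Markov process is integrable and is dual to a process with absorbing ends. We give a short proof of both results, for every spin $s>0$.

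A reservoir is a bulk bond whose outer site is averaged over its equilibrium law. In the basis of factorial moments this average just assigns a value to a variable, so the boundary terms can be read off from the bulk. Duality follows at once, and the commutator of the Hamiltonian with Sklyanin's transfer matrix becomes a telescoping sum. The only special function identities needed are the beta integral and the binomial series.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The setting}

The generator of a particle system on a line can often be read as the Hamiltonian of a spin chain. If that chain is integrable, the process inherits a commuting family of operators. If the process has a dual, its correlations are determined by the motion of finitely many particles. Both properties tend to come from a symmetry of the bulk. Reservoirs break this symmetry, so most of the work lies at the two ends.

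The model of Frassek, Giardin\`a and Kurchan \cite{FGK}, now called the open harmonic process, has both properties. At spin $\frac12$ a site sends $k$ of its particles to either neighbour at rate $1/k$, and a reservoir injects $k$ particles at rate $\beta^k/k$. We show that its reservoirs need almost no separate analysis.

\subsection{Relation to previous literature}

In \cite{FGK} the boundary Yang--Baxter equation is solved by a product of five operators. The reservoir rates are recovered from the matrix elements of its derivative, by double infinite sums and a hypergeometric evaluation. The bulk is identified through \cite{Beisert}, and commutativity is inferred from Sklyanin's argument \cite{Sklyanin} for an infinite-dimensional auxiliary space. Boundary duality needs a second solution of the boundary equation, whose normalisation is assumed independent of $\beta$. The details are given for $s=\frac12$. An algebraic proof of duality for all $s$ appeared in \cite{FG}. The $q$-deformation \cite{Frassek}, which avoids an explicit K-matrix, and the multispecies extension \cite{CFG} also obtain integrability from a transfer matrix whose logarithmic derivative is the Hamiltonian.

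Several of our ingredients are known. The integral form of the bulk term is in \cite{Derkachov}, and bulk duality is derived from symmetry as in \cite{GKRV,FGK}. Reservoirs defined by an averaged site go back to \cite{BGL}, and such an average occurs in the left boundary computation of \cite{FGK}. Our variables $z_i$ are the hidden parameters of \cite{GRT}, where a reservoir is viewed as a site with a fixed parameter. The telescoping method is Sutherland's \cite{Sutherland}. Its closest use is by Braun, Ji and Manashov \cite[Section 3.2]{BJM}, who treat the open non-compact chain with identity K-matrices and handle its second end by transposition, as we do. The K-operators below are those of \cite{FGK}, and we verify them in a form of the reflection equation similar to that of \cite{ABDK}. Our contribution is to derive the boundary identities from the bulk by averaging, and to carry the telescoping through the reservoirs.

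\subsection{Informal description of the results}

{\bf (i)} One averaging step determines the action of a reservoir on factorial moments. It shows that the reservoir is a function of a birth--death operator (Section \ref{sec:model}).

\medskip\noindent
{\bf (ii)} The Hamiltonian commutes with the transfer matrix $T_\square$ with two-dimensional auxiliary space. Up to normalisation and a constant, it is the logarithmic derivative of the fundamental transfer matrix $T$, whose K-operators solve the boundary Yang--Baxter equations (Theorem \ref{thm:int}).

\medskip\noindent
{\bf (iii)} The identity found in (i) is already the duality relation (Theorem \ref{thm:dual}).

\medskip
One intermediate assertion of \cite{FGK} is not reproduced, namely $[T(x),T_\square(y)]=0$, from which the first claim in (ii) is deduced there. With the ordinary trace this relation fails at order $x^2$, as we show in Appendix \ref{app}. Our proofs use neither this relation nor the appendix.

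\section{The non-compact chain as a stochastic process}\label{sec:model}

\subsection{The Hamiltonian}

Fix $N\ge1$, $s>0$ and $\beta_a,\beta_b\in(0,1)$, and put $\rho=\beta/(1-\beta)$ for each reservoir. We identify the state $|m\rangle$ of a site with $z^m$, so that
\begin{equation}
S_-=\partial,\qquad S_0=z\partial+s,\qquad S_+=z^2\partial+2sz,\qquad
\bS=\begin{pmatrix}S_0&-S_-\\ S_+&-S_0\end{pmatrix}.
\end{equation}
With $(c)_m=c(c+1)\cdots(c+m-1)$, define
\begin{equation}
w(m)=\frac{(2s)_m}{m!},\qquad
\varphi(k,m)=\frac1k\,\frac{w(m-k)}{w(m)}\quad(1\le k\le m),\qquad
h(m)=\sum_{k=0}^{m-1}\frac1{2s+k}.
\end{equation}
The Hamiltonian of \cite{FGK} is $\cH=\cH_a+\sum_{i=1}^{N-1}\cH_{i,i+1}+\cH_b$, with bulk term
\begin{equation}\label{bulk}
\begin{split}
\cH_{i,i+1}|m,n\rangle=\big(h(m)+h(n)\big)|m,n\rangle
&-\sum_{k=1}^m\varphi(k,m)|m-k,n+k\rangle\\
&-\sum_{k=1}^n\varphi(k,n)|m+k,n-k\rangle .
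\end{split}
\end{equation}
The reservoir $\cH_a$ acts on site $1$ by
\begin{equation}
\cH_a|m\rangle=\Big(h(m)+\sum_{k\ge1}\frac{\beta_a^k}{k}\Big)|m\rangle
-\sum_{k=1}^m\varphi(k,m)|m-k\rangle-\sum_{k\ge1}\frac{\beta_a^k}{k}|m+k\rangle ,
\end{equation}
and $\cH_b$ acts in the same way on site $N$, with parameter $\beta_b$. For $s=\frac12$ we have $w=1$ and $\varphi(k,m)=1/k$.

An \emph{observable} is a polynomial $f(\mm)$ in the occupation numbers. We treat it as a row vector, so operators act on it from the right:
\[
(fA)(\mm)=\sum_{\mm'}f(\mm')\langle\mm'|A|\mm\rangle .
\]
The Markov generator is $f\mapsto-f\cH$. Unless stated otherwise, identities that involve a reservoir are understood on observables.

\subsection{The bulk in integral form}

The operator $(z-c)\partial$ has eigenvectors $(z-c)^n$. Testing on these gives
\begin{equation}
h\big((z-c)\partial\big)F(z)=\int_0^1\frac{t^{2s-1}}{1-t}\Big[F(z)-F\big(tz+(1-t)c\big)\Big]dt
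\end{equation}
for every polynomial $F$. For $F=z^m$ the binomial theorem and the beta integral yield
\begin{equation}\label{half}
h\big((z-c)\partial\big)z^m=h(m)z^m-\sum_{k=1}^m\varphi(k,m)\,z^{m-k}c^k .
\end{equation}
At $z=c=1$ this says $h(m)=\sum_k\varphi(k,m)$, so $\cH$ is stochastic. Comparison with \eqref{bulk} shows that
\begin{equation}\label{split}
\cH_{1,2}=h\big((z_1-z_2)\partial_1\big)+h\big((z_2-z_1)\partial_2\big).
\end{equation}

Give each site the bilinear form $(z^m,z^n)=\delta_{mn}/w(m)$, for which $S_+$ is adjoint to $S_-$. The operator $\cH_{1,2}$ is symmetric for the product form: the jump from $(m,n)$ to $(m-k,n+k)$ and its reverse both give $-1/\big(k\,w(m)w(n+k)\big)$. By \eqref{split}, $\cH_{1,2}$ preserves the degree and commutes with $\partial_1+\partial_2$. Taking adjoints, we see that it commutes with every entry of $\bS_1+\bS_2$.

Let $\tau$ shift all the $z_i$ by $1$. To a polynomial $F(z_1,\dots,z_N)$ we attach the observable
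\begin{equation}
D_F(\mm)=(F,\tau z^{\mm}),\qquad\text{so that}\qquad
D_{z^{\bl}}(\mm)=\prod_i d_{\ell_i}(m_i),\qquad d_\ell(m)=\frac1{w(\ell)}\binom m\ell .
\end{equation}
Every observable is $D_F$ for exactly one $F$. Since $\cH_{i,i+1}$ is symmetric and commutes with $\tau$,
\begin{equation}\label{Dbulk}
D_F\,\cH_{i,i+1}=D_{\cH_{i,i+1}F}.
\end{equation}

\subsection{The reservoirs from the bulk}

Let $\nu(m)=(1-\beta)^{2s}\beta^mw(m)$ be the negative binomial law. It satisfies
\begin{equation}\label{nu}
\sum_{m\ge k}\nu(m)\varphi(k,m)=\frac{\beta^k}{k},\qquad\qquad
\sum_{m\ge0}\nu(m)d_\ell(m)=\rho^\ell .
\end{equation}
The first identity holds because $\nu(m)\varphi(k,m)=\nu(m-k)\beta^k/k$. The second is read from the coefficient of $u^\ell$ in $\sum_m\nu(m)(1+u)^m=(1-\rho u)^{-2s}$.

Now adjoin a site $0$ and take $\beta=\beta_a$. By the first identity, a site with law $\nu$ emits particles at exactly the mean rates of the reservoir. Hence, for an observable $f$ that does not depend on $m_0$,
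\begin{equation}\label{average}
f\cH_a=\sum_{m_0}\nu(m_0)\,(f\cH_{0,1})(m_0,\,\cdot\,).
\end{equation}
By the second identity, averaging any $D_F$ over $m_0$ amounts to setting $z_0=\rho_a$ in $F$. Take $f=D_F$ in \eqref{average}, with $F$ independent of $z_0$. Then $\cH_{0,1}F=h((z_1-z_0)\partial_1)F$ by \eqref{split}, and \eqref{Dbulk} gives
\begin{equation}\label{key}
\boxed{\;D_F\,\cH_a=D_{h((z_1-\rho_a)\partial_1)F},\qquad
D_F\,\cH_b=D_{h((z_N-\rho_b)\partial_N)F}.\;}
\end{equation}
The second formula is obtained in the same way at the other end. This is the main step of the paper.

To express \eqref{key} through spin operators, put
\begin{equation}
Q=\begin{pmatrix}\rho+\frac12&-\rho\\ \rho+1&-\rho-\frac12\end{pmatrix},\qquad J=\tr(Q\bS)-s .
\end{equation}
The matrix $Q$ has eigenvalues $\pm\frac12$, and $J$ is the birth--death operator
\[
(fJ)(m)=(1+\rho)\,m\big[f(m)-f(m-1)\big]-\rho\,(m+2s)\big[f(m+1)-f(m)\big].
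\]
For $f=d_\ell$ the right side is $(1+\rho)\ell d_\ell-\rho\ell(d_\ell+d_{\ell-1})=\ell d_\ell-\rho\ell d_{\ell-1}$. Thus $D_FJ=D_{(z-\rho)\partial F}$. So $J$ is diagonalisable on observables, with spectrum $\N_0$, and \eqref{key} reads
\begin{equation}\label{hJ}
\cH_a=h(J_a)\quad\text{on site }1,\qquad\qquad \cH_b=h(J_b)\quad\text{on site }N .
\end{equation}

\section{Quantum inverse scattering method}

\subsection{The two transfer matrices}

Let $\delta=\frac12(s-\frac12)$ and
\begin{equation}
L(y)=y+\tfrac12+\bS,\qquad \hat K(y)=\delta+yQ_b,\qquad K(y)=\delta+(y+1)Q_a .
\end{equation}
Since $\bS^2+\bS=s(s-1)$, we have $L(y)L(-y)=(s-\frac12)^2-y^2$. The transfer matrix with two-dimensional auxiliary space is
\begin{equation}
T_\square(y)=\tr K(y)L_1(y)\cdots L_N(y)\hat K(y)L_N(y)\cdots L_1(y).
\end{equation}
By Sklyanin's theorem, $[T_\square(x),T_\square(y)]=0$ for any constant $\delta$ and any traceless numerical matrices $Q_a,Q_b$ \cite{Sklyanin,dVGR}. This general fact, also quoted in \cite{FGK}, is not used in our proofs. The issue is whether $\cH$ commutes with this family.

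For the fundamental transfer matrix, write
\[
r_\kappa(n;x)=\frac{(\kappa+x)_n}{(\kappa-x)_n},\qquad\text{and note that}\qquad
\partial_x r_{2s}(n;0)=2h(n).
\]
The space of two sites is the direct sum of the $\mathfrak{sl}(2)$ modules generated by $(z_1-z_2)^j$, $j\ge0$. The R-matrix \cite{KRS} is $\cR(x)=P\check\cR(x)$, where $P$ exchanges the sites and $\check\cR(x)=r_{2s}(j;x)$ on the $j$-th module. On an auxiliary site $0$ put
\[
\hat\cK(x)=r_{2s}(J_b;x),\qquad \cK(x)=r_1(J_a;-x-1),
\]
and define
\begin{equation}
T(x)=\tr_0\cK(x)\,\cU(x),\qquad
\cU(x)=\cR_{0,1}(x)\cdots\cR_{0,N}(x)\,\hat\cK(x)\,\cR_{0,N}(x)\cdots\cR_{0,1}(x).
\end{equation}
We take the trace in the eigenbasis of $\cK$. As in \cite{FGK}, derivatives at $x=0$ are taken under the trace.

\begin{theorem}\label{thm:int}
For all $N\ge1$, $s>0$ and $\beta_a,\beta_b\in(0,1)$ the following hold.
\begin{itemize}
\item[(a)] The K-operators solve the boundary Yang--Baxter equations
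\begin{align}
L(x-y)\hat\cK(x)L(x+y)\hat K(y)&=\hat K(y)L(x+y)\hat\cK(x)L(x-y),\label{by1}\\
L(y-x)\cK(x)L(-x-y-2)K(y)&=K(y)L(-x-y-2)\cK(x)L(y-x).\label{by2}
\end{align}
\item[(b)] $[\cH,T_\square(y)]=0$ for all $y$, both on observables and as an identity of matrices.
\item[(c)] $T(0)=1$ and $\cH=\frac12\big(1+\partial_x\ln T(x)|_{x=0}\big)$.
\end{itemize}
\end{theorem}

The three parts are proved in the next three subsections.

\subsection{The boundary Yang--Baxter equation}

We verify the general solution of \cite{FGK}, since this takes no more work. Let $\hat K(y)=\delta+yQ$ with any $\delta$ and any matrix $Q$ with eigenvalues $\pm\frac12$. Work in a spin $s$ module on which $J=\tr(Q\bS)-s$ is diagonalisable with eigenvalues in $\N_0$. Put $\kappa=s+\frac12+2\delta$. We claim that
\begin{equation}\label{refl}
r_\kappa(J;x)\,M(x)=M(-x)\,r_\kappa(J;x),\qquad\text{where}\quad M(x)=L(y+x)\hat K(y)L(y-x).
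\end{equation}

The commutation relations of the spins say that $A\mapsto\tr(A\bS)$ is a Lie algebra homomorphism. They are therefore unchanged when $\bS$ is conjugated by a numerical matrix. So we may assume $Q=\diag(\frac12,-\frac12)$, and then $S_0=J+s$. For any function $\phi$,
\begin{equation}\label{ladder}
S_-\phi(J)=\phi(J+1)S_-,\qquad \phi(J)S_+=S_+\phi(J+1).
\end{equation}
Indeed this holds for polynomials $\phi$, and a given vector involves only finitely many eigenvalues. The diagonal entries of $M(x)$ are
\[
(\delta\pm\tfrac y2)\big((y+\tfrac12\pm S_0)^2-x^2\big)-(\delta\mp\tfrac y2)S_\mp S_\pm .
\]
They are even in $x$ and commute with $J$, so they satisfy \eqref{refl}. The other two entries are
\[
M_{12}(x)=-y\,(J+\kappa+x)S_-,\qquad M_{21}(x)=y\,S_+(J+\kappa-x).
\]
By \eqref{ladder}, the claim for both reduces to $(n+\kappa-x)\,r_\kappa(n+1;x)=(n+\kappa+x)\,r_\kappa(n;x)$, which holds by definition. This proves \eqref{refl}.

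Multiplying \eqref{refl} on the left and on the right by $L(x-y)$ and cancelling a scalar gives \eqref{by1}; our value of $\delta$ corresponds to $\kappa=2s$. The value $-\delta$ corresponds to $\kappa=1$. With this value and $Q=Q_a$, the substitution $(x,y)\to(-x-1,-y-1)$ gives \eqref{by2}. This proves (a).

\subsection{Commutativity with the Hamiltonian}

We suppress the argument $y$. The commutator of an operator with a $2\times2$ matrix is taken entry by entry.

\paragraph{The right boundary.}
Differentiate \eqref{refl} at $x=0$, with $\kappa=2s$. Since $M'(0)=\hat KL-L\hat K$, we get from \eqref{hJ}
\begin{equation}\label{right}
[\cH_b,L_N\hat KL_N]=L_N\hat K-\hat KL_N .
\end{equation}

\paragraph{The left boundary.}
Let $W$ be a $2\times2$ matrix whose entries act on the sites $2,\dots,N$. Then
\begin{equation}\label{left}
[\cH_a,\tr KL_1WL_1]=-\tr K(L_1W-WL_1).
\end{equation}
To see this, write $\bar A=\tr A-A$. This is the $2\times2$ transpose of $A$ conjugated by a fixed numerical matrix. If the entries of $A$ and $B$ act on site $1$, then
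\[
\tr KAWB=\tr A^tK^tB^tW^t=\tr\bar A\bar K\bar B\bar W .
\]
We have $\bar L(y)=-L(-y-1)$ and $\bar K(y)=\delta+(-y-1)Q_a$. So \eqref{right}, for the parameter $\beta_a$ and the argument $-y-1$, gives $[\cH_a,\bar L_1\bar K\bar L_1]=-(\bar L_1\bar K-\bar K\bar L_1)$. Multiplying by $\bar W$ and taking the trace yields \eqref{left}.

\paragraph{The bulk.}
Here we need Sutherland's relation
\begin{equation}\label{suth}
[\cH_{1,2},L_1L_2]=L_1-L_2 .
\end{equation}
It is well known, see \cite[Eq.~(3.10)]{BJM}, but we include a proof. As $\cH_{1,2}$ commutes with $\bS_1+\bS_2$, the difference of the two sides is $X=[\cH_{1,2},\bS_1\bS_2]-\bS_1+\bS_2$. With $E=(z_1-z_2)\partial_1$, the upper right entry of $\bS_1\bS_2$ is
\[
Y=(z_2-z_1)\partial_1\partial_2+s(\partial_1-\partial_2)=(E+2s)\partial_1-(E+s)(\partial_1+\partial_2).
\]
The last term commutes with $E$, and $\partial_1$ lowers $E$ by one. Hence
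\[
[h(E),Y]=(E+2s)\big(h(E)-h(E+1)\big)\partial_1=-\partial_1 .
\]
Since $Y$ is odd under exchange of the sites, \eqref{split} gives $[\cH_{1,2},Y]=\partial_2-\partial_1$, that is, $X_{12}=0$. Also $\tr X=0$, because $2\tr\bS_1\bS_2$ and $\tr(\bS_1+\bS_2)^2$ differ by a constant. Finally, let $S_+$ be the total raising operator and $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. From $[S_+,\bS_i]=[\bS_i,e]$ we get $[S_+,X]=[X,e]$. Thus $X_{11}-X_{22}=[S_+,X_{12}]$ and $X_{21}=[S_+,X_{22}]$, and so $X=0$.

\paragraph{The sum.}
Define $U_{N+1}=\hat K$ and $U_i=L_iU_{i+1}L_i$. Define also $G_N=\cH_b$ and $G_i=\cH_{i,i+1}+G_{i+1}$. We claim that
\begin{equation}\label{tele}
[G_i,U_i]=L_iU_{i+1}-U_{i+1}L_i .
\end{equation}
For $i=N$ this is \eqref{right}. Assume it for $i+1$ and put $W=U_{i+2}$. Then \eqref{suth} gives
\begin{align*}
[G_i,U_i]&=(L_i-L_{i+1})WL_{i+1}L_i+L_iL_{i+1}W(L_{i+1}-L_i)+L_i(L_{i+1}W-WL_{i+1})L_i\\
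&=L_iU_{i+1}-U_{i+1}L_i .
\end{align*}
Now $\cH=\cH_a+G_1$ and $T_\square=\tr KU_1$. By \eqref{tele} with $i=1$ and \eqref{left} with $W=U_2$, the two contributions to $[\cH,T_\square]$ cancel.

This proves (b) on observables, which means that every column of the matrix $[\cH,T_\square]$ has vanishing moments. Such a column decays exponentially, so its generating function is analytic in a polydisc of radius greater than $1$. All its derivatives vanish at $(1,\dots,1)$, so the column is zero. This completes (b).

\subsection{The logarithmic derivative}\label{sec:log}

By \eqref{split}, $\cH_{1,2}$ multiplies $(z_1-z_2)^j$ by $2h(j)$. By $\mathfrak{sl}(2)$ invariance it follows that $\check\cR'(0)=\cH_{1,2}$. Moreover $\check\cR(x)$ is a function of $\cH_{1,2}$, so it acts on observables as in \eqref{Dbulk}. Cancelling the permutations in $\cU$ and using \eqref{hJ}, we find
\begin{equation}\label{Uexp}
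\cU(x)=\check\cR_{0,1}\cdots\check\cR_{N-1,N}\,\hat\cK_N\,\check\cR_{N-1,N}\cdots\check\cR_{0,1}=1+2xG_0+O(x^2),
\end{equation}
where $G_0=\cH_{0,1}+G_1$.

Identify $D_F$ with $F$ and put $u_i=z_i-\rho_a$. The eigenvectors of $\cK(x)$ are then the powers $u_0^n$, with eigenvalues
\[
k_0(x)=1,\qquad k_n(x)=\frac{(-x)_n}{(2+x)_n}=-\frac{x}{n(n+1)}+O(x^2)\quad(n\ge1).
\]
Let $A^{(n)}$ denote the diagonal block of an operator $A$ at $u_0^n$. By translation invariance, $\cH_{0,1}$ acts on monomials in $u_0,u_1$ by the formula \eqref{bulk}. Each jump changes the power of $u_0$, so $\cH_{0,1}^{(n)}=h(n)+h(u_1\partial_1)$. By \eqref{key},
\begin{equation}\label{block}
G_0^{(n)}=h(n)+\cH .
\end{equation}
From $T(x)=\sum_nk_n(x)\,\cU(x)^{(n)}$ we obtain $T(0)=1$ and
\[
T'(0)=2\cH-\sum_{n\ge1}\frac1{n(n+1)}=2\cH-1 .
\]
This is (c), and Theorem \ref{thm:int} is proved. \qed

\section{Duality}

\subsection{Duality function}

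Let $\mathbf M(t)$ be the process with Hamiltonian $\cH$. The dual process $\mathbf L(t)$ lives on the sites $0,\dots,N+1$. Each site $i\in\{1,\dots,N\}$ sends $k$ of its $\ell_i$ particles to either neighbour at rate $\varphi(k,\ell_i)$. No particle leaves the sites $0$ and $N+1$. Put
\begin{equation}
D(\mm,\bl)=\rho_a^{\ell_0}\,\rho_b^{\ell_{N+1}}\prod_{i=1}^Nd_{\ell_i}(m_i).
\end{equation}
For $s=\frac12$ we have $d_\ell(m)=\binom m\ell$, and $D$ is the duality function of \cite{FGK}.

\begin{theorem}\label{thm:dual}
For all $\mm\in\N_0^N$, $\bl\in\N_0^{N+2}$ and $t\ge0$,
\[
\mathbb E_{\mm}\big[D(\mathbf M(t),\bl)\big]=\widetilde{\mathbb E}_{\bl}\big[D(\mm,\mathbf L(t))\big].
\]
\end{theorem}

\subsection{Proof of duality}

By \eqref{half}, the Hamiltonian of the dual process acts on polynomials in $z_0,\dots,z_{N+1}$ as
\[
\widetilde\cH=h\big((z_1-z_0)\partial_1\big)+\sum_{i=1}^{N-1}\cH_{i,i+1}+h\big((z_N-z_{N+1})\partial_N\big).
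\]
Here $z_0$ and $z_{N+1}$ are only parameters, so we may set them equal to $\rho_a$ and $\rho_b$. Then $D_{z^{\bl}}=D(\cdot,\bl)$, and \eqref{Dbulk} and \eqref{key} add up to $D_F\cH=D_{\widetilde\cH F}$. For $F=z^{\bl}$ this is
\begin{equation}\label{gen}
\cH^tD=D\widetilde\cH .
\end{equation}

It remains to pass to expectations. Injections occur at a finite constant rate, and between two of them the process stays in a finite set, so there is no explosion. Up to time $t$, the number of particles is at most its initial value plus a compound Poisson variable with all moments finite. Dynkin's formula therefore applies to observables. By \eqref{gen}, both sides in Theorem \ref{thm:dual}, as row vectors $v$ indexed by $\bl$, solve $\dot v=-v\widetilde\cH$ with the same initial value. This system is finite for each value of the conserved number $|\bl|=\sum_i\ell_i$, so the two sides agree. \qed

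\medskip
All dual particles are eventually absorbed. Let $q_{\bl}(k)$ be the probability that $k$ of them end at site $0$. Letting $t\to\infty$ recovers the formula of \cite{FGK} for the stationary correlations:
\[
\lim_{t\to\infty}\mathbb E_{\mm}\big[D(\mathbf M(t),\bl)\big]=\sum_{k=0}^{|\bl|}q_{\bl}(k)\,\rho_a^k\,\rho_b^{|\bl|-k}.
\]

\section{Conclusion and outlook}

The identification of the reservoirs with derivatives of K-operators and the boundary duality are two readings of the same formula \eqref{key}. That formula is the bulk duality with one site averaged out. The argument needs only that the equilibrium law turns the bulk rates into the injection rates, and the duality polynomials into powers. It would be natural to try it on the multispecies process of \cite{CFG}.

\appendix

\section{The fundamental transfer matrix at second order}\label{app}

Let $s=\frac12$ and $\beta_a\ne\beta_b$. We show that the coefficient $T_2$ of $x^2$ in $T(x)$ does not commute with $T_\square(y)$, using the notation of Section \ref{sec:log}.

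Since $\cU(x)\cU(-x)=1$, the next term in \eqref{Uexp} is $2x^2G_0^2$. The block $(G_0^2)^{(0)}$ consists of $\cH^2$ and of the terms in which $k$ particles jump from site $1$ to site $0$ and back. It equals $\cH^2+g(J_a)$, where $g(n)=\sum_{k=1}^nk^{-2}$ and $J_a$ acts on site $1$. As $k_n''(0)=O(n^{-2}\log n)$, all sums over $n$ converge absolutely, and \eqref{block} gives
\[
T_2=2\cH^2-2\cH+2g(J_a)+\text{const}.
\]
Suppose that $T_2$ commutes with $T_\square(y)$ for all $y$. By Theorem \ref{thm:int}(b), so does $g(J_a)$. Since $g$ is injective, so does $\cH_a=h(J_a)$. But by \eqref{left}, the coefficient of $y^{2N}$ in $[\cH_a,T_\square(y)]$ is $\tr\big([Q_a,Q_b]\bS_1\big)$. This is not zero, because $[Q_a,Q_b]=Q_b-Q_a\ne0$.

Thus the boundary Yang--Baxter equations do not imply $[T(x),T_\square(y)]=0$ for this infinite trace. We do not know whether another regularisation of the trace restores the relation.

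\end{document}
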